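# The one-wave enclosure method for polyhedral scatterers in every dimension, with the sharp truncation constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ikehata gave an explicit formula for the support function of a planar sound-hard polygon, at regular directions, in terms of one far-field pattern. We prove such a formula for polyhedral obstacles and screens in $\mathbb R^n$, $n\ge2$, with sound-hard, sound-soft or mixed boundary conditions. The $N$-th approximation needs only $2N+1$ arbitrarily placed far-field values on a great circle. In $\mathbb R^3$, all but countably many great circles can be used. A variant of the formula holds at every direction, regular or not. We also determine the largest admissible truncation constant.

## 1. Known results and what is new

Let $F$ be the far-field pattern produced by a compact scatterer $K\subset B_R=\{|x|<R\}$ and one plane wave of wave number $k$. The support function $h_K(\omega)=\max_{x\in K}x\cdot\omega$ determines the convex hull of $K$. A unit vector $\omega$ is *regular* if this maximum is attained at only one point.

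For sound-hard polygons in $\mathbb R^2\cong\mathbb C$, Ikehata [1] recovered $h_K(\omega)$ at regular $\omega$ from the Cauchy data of one wave. The main theorem of [2] is the far-field formula

$$
h_K(\omega)=\lim_{N\to\infty}\frac1{\tau_N}\log\left|\frac1{2\pi}\int_{S^1}F(-\varphi)\sum_{|j|\le N}\Big(\frac{ik\varphi}{(\tau_N+\sqrt{\tau_N^2+k^2})\,\omega}\Big)^jd\sigma(\varphi)\right|. \tag{1}
$$

It is proved there for regular $\omega$ and $\tau_N=\beta N/(eR)+O(1)$, where $0<\beta<\beta_0=0.629\ldots$. Both papers also treat piecewise linear cracks.

Ikehata [3] later showed that a logarithmic derivative of the indicator function gives the supporting vertex. Ikehata, Niemi and Siltanen [4] developed a limited-aperture version with an explicit density. These results also concern planar sound-hard scatterers. The three-dimensional one-measurement results of [5] concern sources and penetrable obstacles with conical singularities.

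For impenetrable polyhedra, one-wave uniqueness and stability theorems are known [6, 7, 8]. There are also one-wave methods that examine a family of test domains [9, 10]. These do not give a formula of type (1).

To my knowledge, the following results are new.

1. Formula (1) extends to **every dimension**, and to sound-soft and mixed conditions. It holds as a true limit, with a nonzero leading asymptotic term. The same formula applies to all these boundary conditions.
2. It holds for **arbitrary sampling measures**, including any $2N+1$ distinct observation directions on the great circle. The error bounds do not depend on the measure.
3. After taking a maximum over $\tau$, it holds **uniformly in all directions** of the great circle, including non-regular ones.
4. The range $\beta<0.629\ldots$ is enlarged to $\beta\le e\kappa=0.7569\ldots$, where $\kappa e^{1+\kappa}=1$. **This range is optimal.**

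The main difficulty is in item 1. The planar proof computes the corner singularities and their contributions explicitly, which cannot be done at a general polyhedral vertex. We show instead that a homogeneous harmonic term contributes nothing on every great circle through $\omega$ only if it is a polynomial (Lemma 7). Holomorphic dependence on the great circle then controls the exceptions.

The scheme of expanding at a vertex and excluding analytic continuation comes from [1], and continuation along a ray is also used in [6]. The logarithmic derivative is the idea of [3]. Laplace transforms of homogeneous functions at complex null vectors appear in [5, 11]. The number $\kappa$ is familiar from Szegő's work on partial sums of the exponential series.

## 2. Statement of the results

### The scattering problem

Fix $n\ge2$, $k>0$ and $d\in S^{n-1}$. A *cell* is a compact convex polytope of dimension $n$ or $n-1$. Let $K=K_0\cup K_1\subset B_R$ be nonempty, where $K_0$ and $K_1$ are finite, possibly empty, unions of cells. Assume that $\Omega=\mathbb R^n\setminus K$ is connected. We impose the Dirichlet condition on $K_0$ and the Neumann condition on the rest of $\partial\Omega$.

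Precisely, let $\mathcal V$ be the closure in $H^1(\Omega)$ of the functions that vanish near $K_0$. The total field $u$ satisfies $\psi u\in\mathcal V$ for all $\psi\in C_c^\infty(\mathbb R^n)$, and

$$
\int_\Omega(\nabla u\cdot\nabla v-k^2uv)\,dx=0\quad\text{for all }v\in\mathcal V\text{ of bounded support}. \tag{2}
$$

The scattered field $w=u-e^{ikd\cdot x}$ satisfies the Sommerfeld condition, so

$$
w(r\theta)=r^{-(n-1)/2}e^{ikr}\big(F(\theta)+O(1/r)\big).
$$

Existence and uniqueness follow from the usual Fredholm argument. The required Rellich compactness holds because finitely many hyperplanes cut $\Omega\cap B_R$ into convex pieces.

Let $P$ be the convex hull of $K$. We assume:

**(T)** At each vertex $p$ of $P$, either every cell containing $p$ lies in $K_0$, or some cell containing $p$ lies in no hyperplane parallel to $d$.

**Condition (T) is automatic for solid obstacles and for sound-soft scatterers.** For hard screens it holds whenever $d$ avoids finitely many hyperplanes. Some such condition is necessary, since a flat hard screen parallel to $d$ does not scatter.

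### The reconstruction functional

Let $\Pi$ be an oriented two-dimensional subspace of $\mathbb R^n$. For a unit vector $\omega\in\Pi$, let $(\omega,\eta)$ be the positively oriented orthonormal basis of $\Pi$. Put

$$
\zeta_\tau=\tau\omega+i\sqrt{\tau^2+k^2}\,\eta,\qquad s(\tau)=\frac{\tau+\sqrt{\tau^2+k^2}}k,\qquad t_\tau=\frac\pi2-i\log s(\tau).
$$

Parametrize the great circle $S_\Pi=S^{n-1}\cap\Pi$ by $\theta(t)=\omega\cos t-\eta\sin t$.

For each $N$, let $m_N$ be **any** finite positive measure on $S_\Pi$ whose support has at least $2N+1$ points. Let $F_N(t)$ be the best $L^2(m_N)$ approximation of $F(\theta(t))$ by trigonometric polynomials of degree at most $N$. Define

$$
J_N(\tau,\omega)=F_N(t_\tau).
$$

This is a linear functional of the data. If $n=2$, $\eta=(\omega_2,-\omega_1)$ and $m_N$ is arc length on $S^1$, then $J_N(\tau_N,\omega)$ is exactly the expression inside the modulus in (1). If $m_N$ is supported on $2N+1$ points $\theta(t_0),\dots,\theta(t_{2N})$, then

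$$
J_N(\tau,\omega)=\sum_{j=0}^{2N}F(\theta(t_j))\prod_{l\ne j}\frac{\sin\frac12(t_\tau-t_l)}{\sin\frac12(t_j-t_l)}.
$$

Let $\kappa=0.27846\ldots$ be the positive root of $\kappa e^{1+\kappa}=1$. We consider sequences satisfying

$$
\tau_N\to\infty,\qquad \limsup_{N\to\infty}R\tau_N/N\le\kappa. \tag{3}
$$

One may take $\tau_N=\kappa N/R$. If $\tau_N=o(N)$, no knowledge of $R$ is needed.

**Theorem 1.** There is a set $\mathcal E$ of oriented planes, depending only on the scattering problem, such that:

- $\mathcal E$ is empty if $n=2$, and at most countable if $n=3$;
- if $n\ge3$, then for every $\omega\in S^{n-1}$ and almost every unit vector $\eta\perp\omega$, the plane with basis $(\omega,\eta)$ is not in $\mathcal E$.

For every $\Pi\notin\mathcal E$, all measures $m_N$ as above and every sequence satisfying (3), the following hold.

**(a)** Let $\omega\in S_\Pi$ be regular, with supporting vertex $p$. There are $\mu>n-2$ and $A\ne0$, independent of $m_N$ and $\tau_N$, such that

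$$
J_N(\tau_N,\omega)=(A+o(1))\,\tau_N^{-\mu}\,e^{\zeta_{\tau_N}\cdot p}. \tag{4}
$$

Hence $\tau_N^{-1}\log|J_N(\tau_N,\omega)|\to h_K(\omega)$. Also, $e^{-t\tau_N}|J_N(\tau_N,\omega)|$ tends to $0$ if $t\ge h_K(\omega)$, and to $\infty$ if $t<h_K(\omega)$. Moreover,

$$
\frac{\partial_\tau J_N}{J_N}(\tau_N,\omega)=p\cdot\omega+i\,p\cdot\eta+O(1/\tau_N). \tag{5}
$$

**(b)** Uniformly for all $\omega\in S_\Pi$, regular or not,

$$
\max_{\tau_N/2\le\tau\le\tau_N}\frac{\log|J_N(\tau,\omega)|}{\tau}=h_K(\omega)+O\Big(\frac{\log\tau_N}{\tau_N}\Big). \tag{6}
$$

For example, in $\mathbb R^3$ one can apply (5) to two planes through $\omega$. This recovers $p$ with error $O(1/N)$ from $4N+2$ values of $F$.

The exceptional set cannot be omitted from Theorem 1. For a hard screen in $\{x_3=0\}\subset\mathbb R^3$, uniqueness shows that $w$ is odd in $x_3$, so $F$ vanishes on the equator.

**Theorem 2 (sharpness).** Let $n\ge2$, $\omega\in S^{n-1}$ and $\kappa_1>\kappa$. There is a sound-hard simplex $K\subset B_R$, for which $\omega$ is regular, with the following property. Let $\Pi\notin\mathcal E$ contain $\omega$, and let $m_N$ be arc length on all of $S_\Pi$. Then every sequence with $R\tau_N/N\to\kappa_1$ satisfies

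$$
\lim_{N\to\infty}\tau_N^{-1}\log|J_N(\tau_N,\omega)|>h_K(\omega).
$$

In particular, (1) fails in general for each $\beta>e\kappa$.

**Corollary 3.**

**(i) Any aperture, with no exceptions.** Let $\Gamma\subset S^{n-1}$ be nonempty and open, and let $\omega\in S^{n-1}$ be arbitrary. For each oriented plane $\Pi\ni\omega$ meeting $\Gamma$, define $J_N^\Pi$ using arc length on $\Gamma\cap\Pi$. Under (3),

$$
\sup_\Pi\ \max_{\tau_N/2\le\tau\le\tau_N}\frac{\log|J_N^\Pi(\tau,\omega)|}\tau=h_K(\omega)+O\Big(\frac{\log\tau_N}{\tau_N}\Big).
$$

**(ii) Noisy data.** Let $\Pi\notin\mathcal E$, and let $m_N$ be arc length on a fixed arc $\Gamma\subset S_\Pi$. Suppose $\|F^\delta-F\|_{L^2(\Gamma)}\le\delta$. Put $L=\log(1/\delta)$, $N=\lfloor L/(2\log L)\rfloor$ and $\tau_N=\kappa N/R$. Then (4)–(6) hold as $\delta\to0$ with $F^\delta$ in place of $F$. The errors in (5) and (6) are $O(L^{-1}\log L)$ and $O(L^{-1}\log^2L)$, respectively.

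Throughout, constants may depend on the scattering problem.

## 3. The indicator function

The dot product on $\mathbb C^n$ is bilinear. For $\zeta\cdot\zeta=-k^2$ and an open ball $B\supset K$, set

$$
I(\zeta)=\int_{\partial B}\big(e^{\zeta\cdot x}\partial_\nu u-u\,\partial_\nu e^{\zeta\cdot x}\big)\,dS.
$$

By Green's formula, $I$ does not depend on $B$. It is also unchanged if an entire solution of the Helmholtz equation is subtracted from $u$.

The standard Green representation of $w$ shows that $w$ and $\nabla w$ tend to zero at infinity, and that

$$
F(\theta)=\gamma\,I(-ik\theta) \tag{7}
$$

for a constant $\gamma=\gamma(n,k)\ne0$.

Uniformly over all orthonormal pairs $(\omega,\eta)$, we have

$$
|I(\zeta_\tau)|\le C\tau^2e^{\tau h_K(\omega)}\qquad(\tau\ge1). \tag{8}
$$

To see this, choose a cutoff $\psi$ equal to $1$ near $K$ and supported within distance $1/\tau$ of $K$, with $|\nabla\psi|\le C\tau$ and $|\Delta\psi|\le C\tau^2$. Green's formula for $(1-\psi)u$ gives

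$$
I(\zeta_\tau)=-\int(2\nabla\psi\cdot\nabla u+u\Delta\psi)e^{\zeta_\tau\cdot x}dx.
$$

Since $u$ is in $H^1$ on bounded parts of $\Omega$, this proves (8).

## 4. The field at a vertex

Fix a vertex $p$ of $P$ and use coordinates centred at $p$. This only multiplies the incident wave by a constant of modulus one.

Let $\mathcal C$ be the tangent cone of $P$ at $0$. It is closed, convex and pointed, and it contains $K$. Put

$$
\mathcal N_p=\{\xi\in\mathbb R^n:\ \xi\cdot x<0\text{ for all }x\in\mathcal C\setminus\{0\}\}.
$$

This is a nonempty open convex cone. Its unit vectors are the regular directions with supporting vertex $p$.

Choose $0<a\le1/k$ so small that, in $B_a$, the sets $K$ and $K_0$ coincide with closed cones $\mathcal T$ and $\mathcal T_0$. The cone $\mathcal T_0$ may be empty. Fix a finite family $\mathcal H$ of hyperplanes through $0$ such that the tangent cone of each cell containing $0$ is an intersection of closed half-spaces bounded by members of $\mathcal H$.

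Let $W$ be the component of $\mathbb R^n\setminus\mathcal T$ containing the connected set $\mathbb R^n\setminus\mathcal C$. Then $W$ is an open cone. The set $G=W\cap S^{n-1}$ is connected and contains a hemisphere.

**Lemma 4.** There is no real-analytic function $E$ on a ball $B_{a'}$, $0<a'\le a$, with $u=E$ on $W\cap B_{a'}$.

*Proof.* Suppose $E$ exists. If some cell through $0$ lies in no hyperplane parallel to $d$, put $e=d$. Otherwise $\mathcal T=\mathcal T_0$ by (T), and we choose $e$ transversal to one of the cells through $0$. In both cases the projection of $\mathcal T$ onto $e^\perp$ has nonempty interior. Changing the sign of $e$ if necessary, assume $e\cdot\omega\ge0$ for some $\omega\in\mathcal N_p$.

Choose a line parallel to $e$ that meets $\mathcal T$, lies in no member of $\mathcal H$, and avoids $0$ and all intersections of two distinct members of $\mathcal H$. This is possible because the excluded lines form a null set in $e^\perp$.

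Since $x\cdot\omega\le-c|x|$ on $\mathcal C$, the line eventually stays outside $\mathcal C$ in the direction $e$. Let $y$ be its last point in $\mathcal T$. The open half-line beyond $y$ lies in $W$. The point $y$ lies in exactly one $H\in\mathcal H$, and the unit normal $\nu$ of $H$ satisfies $\nu\cdot e\ne0$.

Take a ball $B'$ about $y$ that meets no other member of $\mathcal H$. After a dilation we may assume $B'\subset B_{a'}$. The disc $H\cap B'$ lies in $K$, and the open half-ball $B^+$ into which $e$ points lies in $W$. There are two cases.

- The disc lies in $K_0$. Then $E=0$ on the disc.
- The ball $B'$ misses $K_0$. Testing (2) with $\psi1_{B^+}$, $\psi\in C_c^\infty(B')$, gives $\nu\cdot\nabla E=0$ on the disc. Here $\mathcal T\ne\mathcal T_0$, so $e=\pm d$ and $\nu\cdot d\neq0$.

By analyticity, the same identity holds on all of $H\cap B_{a'}$. Since $\mathcal C$ is pointed, the ray $\{-ty:t>0\}$ lies in $H\setminus\mathcal C\subset W\cap\Omega$. Thus $u$, or respectively $\nu\cdot\nabla u$, vanishes on an initial segment of this ray. By analyticity it vanishes on the whole ray.

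At infinity, however, $|u|\to1$ and $|\nu\cdot\nabla u|\to k|\nu\cdot d|$. Both cases are therefore impossible. ∎

**Lemma 5.** There are an entire Helmholtz solution $E$, numbers $\lambda>0$ and $0<\sigma\le2$, and a harmonic function $U$ on $W$ with the following properties. The function $U$ is homogeneous of degree $\lambda$ and **is not a polynomial**. The function $v=u-E$ satisfies

$$
|v-U|+|x|\,|\nabla(v-U)|\le C|x|^{\lambda+\sigma} \tag{9}
$$

when $|x|$ is bounded and $x/|x|$ lies in a fixed compact subset of $S^{n-1}\setminus\mathcal C$. If $n=2$, then $U$ is a constant multiple of a real function.

*Proof.* Let $V$ be the closure in $H^1(G)$ of the functions vanishing near $\mathcal T_0\cap S^{n-1}$. The embedding $V\subset L^2(G)$ is compact. Indeed, extend $\phi(\theta)$ to $r\phi(\theta)$, and apply Rellich's theorem on the finitely many convex pieces into which $\mathcal H$ cuts $W\cap B_1$.

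The spherical Laplacian with form domain $V$ therefore has discrete spectrum. Write its distinct eigenvalues as $\lambda_j(\lambda_j+n-2)$, where $0\le\lambda_0<\lambda_1<\cdots\to\infty$.

By Fubini's theorem, $u(r\,\cdot)\in V$ for almost every $r<a$. Let $\phi$ be a real eigenfunction for the $j$-th eigenvalue. For $\psi\in C_c^\infty(0,a)$, the function $\psi(r)\phi(\theta)$, extended by zero, belongs to $\mathcal V$. Hence (2) shows that $c(r)=\int_Gu(r\theta)\phi(\theta)\,d\theta$ satisfies

$$
c''+\frac{n-1}rc'+\Big(k^2-\frac{\lambda_j(\lambda_j+n-2)}{r^2}\Big)c=0.
$$

Also $\int_0^a|c'|^2r^{n-1}dr<\infty$, because $u\in H^1(W\cap B_a)$. The singular solution of this Bessel equation has derivative of order $r^{1-n-\lambda_j}$, so it is excluded. Thus $c$ is a multiple of $r^{\lambda_j}b_j(r)$, where

$$
b_j(r)=\sum_{m\ge0}\frac{(-k^2r^2/4)^m}{m!\,(\lambda_j+n/2)_m}.
$$

Here $(\cdot)_m$ is the rising factorial. For $r\le a$ we have $|b_j(r)-1|\le e^{1/4}-1<1/2$.

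After slightly decreasing $a$, we obtain, in $L^2(G)$ for almost every $r<a$,

$$
u(r\theta)=\sum_jb_j(r)\,r^{\lambda_j}\phi_j(\theta),\qquad \sum_ja^{2\lambda_j}\|\phi_j\|_{L^2(G)}^2<\infty. \tag{10}
$$

Each $\phi_j$ lies in the $j$-th eigenspace and may be zero. Each $U_j=r^{\lambda_j}\phi_j$ is harmonic in $W$.

Suppose $U_j$ is a nonzero polynomial. Then $\lambda_j$ is an integer, and $E_j=b_j(|x|)U_j(x)$ is an entire Helmholtz solution. Since $|U_j|$ is even and $G$ contains a hemisphere,

$$
\|U_j\|_{L^2(S^{n-1})}^2\le2\|\phi_j\|_{L^2(G)}^2.
$$

By (10), it follows that $\|E_j\|_{L^2(B_{a/2})}\le C2^{-\lambda_j}$.

If every $U_j$ were a polynomial, the series $\sum E_j$ would therefore converge in $L^2(B_{a/2})$. Its sum would solve the Helmholtz equation, hence be real-analytic, and would equal $u$ on $W\cap B_{a/2}$. This contradicts Lemma 4.

Let $j$ be the first index for which $U_j$ is not a polynomial. Set

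$$
U=U_j,\quad\lambda=\lambda_j,\quad E=\sum_{l<j}E_l,\quad\sigma=\min(2,\lambda_{j+1}-\lambda_j).
$$

We have $\lambda>0$, because an eigenfunction with eigenvalue zero is constant.

The function $u-E-b_jU$ solves the Helmholtz equation in $W\cap B_a$. By (10), its $L^2(G)$ norm at radius $r$ is $O(r^{\lambda_{j+1}})$. Interior estimates on balls of radius comparable to $|x|$, together with $b_j(r)=1+O(r^2)$ and $b_j'(r)=O(r)$, give (9) near $0$. Away from $0$, (9) follows from smoothness in $\mathbb R^n\setminus\mathcal C$.

If $n=2$, then $G$ is an interval with a Dirichlet or Neumann condition at each end. Its eigenvalues are simple, which proves the last assertion. ∎

## 5. The leading coefficient

Let $Z_p=\{\xi\in\mathbb C^n:\xi\cdot\xi=0,\ \operatorname{Re}\xi\in\mathcal N_p\}$, which is a complex manifold. Put $\mu=\lambda+n-2$.

**Proposition 6.** There is a holomorphic function $A_p$ on $Z_p$, positively homogeneous of degree $-\mu$, such that in the original coordinates

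$$
I(\zeta_\tau)=\tau^{-\mu}e^{\zeta_\tau\cdot p}\big(A_p(\omega+i\eta)+O(\tau^{-\sigma})\big). \tag{11}
$$

The estimate is uniform over orthonormal pairs with $\omega$ in a compact subset of $\mathcal N_p$.

*Proof.* Translating $p$ to $0$ removes the factor $e^{\zeta_\tau\cdot p}$. Let $\Lambda\subset\mathcal N_p$ be compact. Choose a real function $\chi\in C^\infty(\mathbb R^n\setminus\{0\})$, homogeneous of degree zero and vanishing near $\mathcal C\setminus\{0\}$, such that for some $c>0$

$$
\xi\cdot x\le-c|x|\qquad(\xi\in\Lambda,\ x\in\operatorname{supp}(1-\chi)). \tag{12}
$$

Define

$$
g=\Delta(\chi U)=2\nabla\chi\cdot\nabla U+U\Delta\chi,\qquad A(\xi)=\int_{\mathbb R^n}g(x)e^{\xi\cdot x}dx.
$$

The function $g$ is homogeneous of degree $\lambda-2>-n$. By (12), the integral converges when $\operatorname{Re}\xi$ is a positive multiple of a point of $\Lambda$. It is holomorphic near such $\xi$ and homogeneous of degree $-\mu$.

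In each use of Green's formula in this section, the boundary term on $|x|=\varepsilon$ is $O(\varepsilon^{\lambda+n-2})$ and tends to zero. Applying Green's formula to $(\chi-\chi')U$ shows that $A(\xi)$ does not depend on the cutoff when $\xi\cdot\xi=0$. This defines $A_p$ on all of $Z_p$.

Now let $\omega\in\Lambda$. In the definition of $I$, replace $u$ by $v=\chi v+(1-\chi)v$. By (12), the contribution of $(1-\chi)v$ is exponentially small. Green's formula for $\chi v$ gives

$$
I(\zeta_\tau)=\int_B(2\nabla\chi\cdot\nabla v+v\Delta\chi)e^{\zeta_\tau\cdot x}dx+O(e^{-c'\tau}).
$$

By (9), replacing $v$ by $U$ causes an error at most

$$
C\int_{\mathbb R^n}|x|^{\lambda+\sigma-2}e^{-c\tau|x|}dx=O(\tau^{-\mu-\sigma}).
$$

Extending the integral from $B$ to $\mathbb R^n$ then causes an exponentially small error. Finally, $A(\zeta_\tau)=\tau^{-\mu}A(\zeta_\tau/\tau)$ and $\zeta_\tau/\tau=\omega+i\eta+O(\tau^{-2})$. ∎

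**Lemma 7.** For each unit vector $\omega\in\mathcal N_p$ there is a unit vector $\eta\perp\omega$ with $A_p(\omega+i\eta)\ne0$.

*Proof.* Take $p=0$ and $\omega=e_n$, write $x=(x',x_n)$, and choose $\chi$ as above with $e_n\in\Lambda$. Suppose the assertion fails. By homogeneity,

$$
\int g(x)e^{iy\cdot x'+|y|x_n}dx=0\qquad\text{for all }y\in\mathbb R^{n-1}\setminus\{0\}. \tag{13}
$$

Fix $t>0$ and $\varphi\in C_c^\infty(\mathbb R^{n-1}\setminus\{0\})$. Put

$$
\Psi(x)=\int\varphi(y)\frac{e^{iy\cdot x'-|y||x_n-t|}}{2|y|}dy,\qquad\check\varphi(x')=\int\varphi(y)e^{iy\cdot x'}dy.
$$

The function $\Psi$ is continuous. On each side of $\{x_n=t\}$ it is harmonic and decays rapidly with all derivatives. Across that hyperplane, $\partial_n\Psi$ jumps by $-\check\varphi$. Since $\chi=1$ for $x_n>0$, Green's formula on the two sides gives

$$
\int g\Psi\,dx=-\int U(x',t)\check\varphi(x')\,dx'.
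$$

On the support of $g$ we have $x_n\le-c|x|$, so $|x_n-t|=t-x_n$ there. Fubini's theorem and (13) show that the left side is zero.

Thus the Fourier transform of the tempered function $U(\cdot,t)$ is supported at the origin, and $U(\cdot,t)$ is a polynomial. Its degree is at most $\lambda$, because $|U(x)|\le C|x|^\lambda$ for $x_n>0$.

Fix an integer $m>\lambda$. In $\{x_n>0\}$, all $x'$-derivatives of $U$ of order $m$ vanish. By harmonicity, also $\partial_n^{2m}U=(-\Delta_{x'})^mU=0$. Hence $U$ is a polynomial in this half-space. By analyticity it is a polynomial on the connected set $W$, contradicting Lemma 5. ∎

### The exceptional set

The map $(\omega,\eta)\mapsto[\omega+i\eta]$ identifies oriented planes with the smooth quadric

$$
Q=\{[\xi]\in\mathbb{CP}^{n-1}:\xi\cdot\xi=0\},
$$

which has complex dimension $n-2$. The planes meeting $\mathcal N_p$ form an open set $Q_p$, the image of $Z_p$.

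For $\xi\in Z_p$, the set $\{z\in\mathbb C:z\xi\in Z_p\}$ is an open convex sector. On it, $A_p(z\xi)=z^{-\mu}A_p(\xi)$ by the identity theorem. So the vanishing of $A_p(\xi)$ depends only on $[\xi]$. It defines a set $\mathcal E_p\subset Q_p$ that is locally the zero set of a holomorphic function. With $p,q$ ranging over the vertices of $P$, put

$$
\mathcal E=\bigcup_p\mathcal E_p\ \cup\ \bigcup_{p\ne q}\{[\xi]\in Q:\xi\cdot(p-q)=0\}.
$$

*The case $n=2$.* The second union is empty. Since $U$ is a multiple of a real function, $|A_p(\omega+i\eta)|=|A_p(\omega-i\eta)|$. Both numbers are nonzero by Lemma 7. Hence $\mathcal E=\emptyset$.

*The case $n\ge3$.* For a unit vector $\omega\in\mathcal N_p$, the function $\eta\mapsto A_p(\omega+i\eta)$ is real-analytic on a connected sphere. By Lemma 7 it vanishes on no nonempty open subset. Therefore $\mathcal E_p$ has empty interior. The planes orthogonal to a fixed nonzero vector also form a set with empty interior.

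Consequently $\mathcal E$ is a countable union of zero sets of locally defined holomorphic functions, none of which vanishes on a nonempty open set. If $n=3$, then $Q$ is a complex curve, so $\mathcal E$ is at most countable.

Now fix any $\omega\in S^{n-1}$. The map $\eta\mapsto[\omega+i\eta]$ is biholomorphic from the complexified unit sphere of $\omega^\perp$ onto $\{[\xi]\in Q:\xi\cdot\omega\ne0\}$. A locally defined holomorphic function that vanishes on a subset of positive measure of the real sphere vanishes on a nonempty complex open set. Thus $[\omega+i\eta]\notin\mathcal E$ for almost every real $\eta$.

This proves the assertions about $\mathcal E$ in Theorem 1.

## 6. Extrapolation from an arbitrary measure

**Lemma 8.** Let $f$ be holomorphic on $\mathbb C\setminus\{0\}$, with

$$
|f(z)|\le M\exp\big(b\max(|z|,|z|^{-1})\big).
$$

Let $m$ be a finite positive measure on the unit circle whose support has at least $2N+1$ points. Let $f_N$ be the $L^2(m)$ projection of $f$ onto the span of $z^{-N},\dots,z^N$. If $1\le|z|\le X$ and $Y\ge2X$, then

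$$
|f(z)-f_N(z)|\le8Me^{bY}\Big(\frac XY\Big)^{N+1}\Big(\frac{1+1/X}{1-1/Y}\Big)^{2N+1}.
$$

*Proof.* Put $f^*(z)=\overline{f(1/\bar z)}$. The functions $(f+f^*)/2$ and $(f-f^*)/(2i)$ are real on the unit circle and obey the same growth bound. It suffices to prove the estimate with constant $4$ when $f$ is real on the circle. In that case $f_N$ is also real there.

We first show that $f-f_N$ has at least $2N+1$ distinct zeros on the circle. Otherwise it changes sign at an even number $2l\le2N$ of points $e^{it_j}$. The product $\prod_j\sin\frac12(t-t_j)$ is a trigonometric polynomial of degree $l\le N$. Its product with $f-f_N$ has constant sign and at most $2N$ zeros. The $m$-integral of that product is therefore nonzero, contradicting orthogonality.

Choose distinct zeros $z_0,\dots,z_{2N}$ on the circle, and put $q(z)=z^{-N}\prod_j(z-z_j)$. Apply Cauchy's formula to $(f-f_N)/q$ on the annulus $1/Y<|z|<Y$. The rational function $f_N/q$ has poles only on the unit circle and is $O(1/z)$ at infinity. It therefore contributes zero on each boundary circle. We obtain Hermite's formula

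$$
f(z)-f_N(z)=\frac{q(z)}{2\pi i}\Big(\oint_{|t|=Y}-\oint_{|t|=1/Y}\Big)\frac{f(t)\,dt}{q(t)(t-z)}.
$$

On the outer circle, $|q(t)|\ge Y^{N+1}(1-1/Y)^{2N+1}$ and $|t-z|\ge Y/2$. On the inner circle, $|q(t)|\ge Y^N(1-1/Y)^{2N+1}$ and $|t-z|\ge1/2$. Finally,

$$
|q(z)|\le|z|^{-N}(1+|z|)^{2N+1}\le X^{N+1}(1+1/X)^{2N+1}.
$$

Inserting these bounds proves the lemma. ∎

Fix a plane $\Pi$ with basis $(\omega,\eta)$. Define

$$
\zeta(z)=\frac k2\big(z(\omega+i\eta)-z^{-1}(\omega-i\eta)\big),\qquad f(z)=\gamma I(\zeta(z)).
$$

Then $\zeta(z)\cdot\zeta(z)=-k^2$, and $f$ is holomorphic on $\mathbb C\setminus\{0\}$. Since $\zeta(-ie^{it})=-ik\theta(t)$, formula (7) gives $F(\theta(t))=f(-ie^{it})$. Let $f_N$ be the projection in Lemma 8 for the measure corresponding to $m_N$.

Write $\omega_\alpha+i\eta_\alpha=e^{-i\alpha}(\omega+i\eta)$. These are all the positively oriented orthonormal bases of $\Pi$. For $z=s(\tau)e^{-i\alpha}$ we have

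$$
\zeta(z)=\tau\omega_\alpha+i\sqrt{\tau^2+k^2}\,\eta_\alpha,\qquad J_N(\tau,\omega_\alpha)=f_N(z). \tag{14}
$$

Put $s_N=s(\tau_N)$.

**Proposition 9.** Under (3), there are $C,c,\varepsilon>0$ such that, for all large $N$,

$$
|f(z)-f_N(z)|\le Ce^{-cN}e^{\tau h_K(\omega_\alpha)} \tag{15}
$$

whenever $z=s(\tau)e^{-i\alpha}$ and $1\le|z|\le(1+\varepsilon)s_N$. The constants and the threshold for $N$ do not depend on $\Pi$ or $m_N$.

*Proof.* Choose $\rho<R$ with $K\subset B_\rho$, and put $b=k\rho/2$. We have $|\operatorname{Re}\zeta(z)|=\frac k2\big||z|-|z|^{-1}\big|$. Computing $I$ on a sphere slightly smaller than $\partial B_\rho$ shows that $f$ satisfies the growth bound of Lemma 8, with $M$ independent of $\Pi$.

Choose $\kappa'\in(\kappa\rho/R,\kappa)$, and take $Y=N/b$ and $X=\kappa'Y$. By (3), $\limsup s_N/X\le\kappa\rho/(\kappa'R)<1$. So $(1+\varepsilon)s_N\le X$ for some $\varepsilon>0$ and all large $N$.

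The last factor in Lemma 8 is bounded, because $X$ and $Y$ are proportional to $N$. Hence, for $1\le|z|\le X$,

$$
|f(z)-f_N(z)|\le C(e\kappa')^N=C(\kappa'e^{1+\kappa'})^Ne^{-\kappa'N}.
$$

Here $\kappa'e^{1+\kappa'}<1$. Also $\tau\le k|z|/2\le\kappa'N/\rho$, so

$$
e^{-\kappa'N}\le e^{-\rho\tau}\le e^{\tau h_K(\omega_\alpha)}.
$$

This proves (15). ∎

## 7. Proofs of Theorem 1 and Corollary 3

**Theorem 1(a).** Since $\Pi\notin\mathcal E$, the number $A=\gamma A_p(\omega+i\eta)$ is nonzero. As $\tau_N=O(N)$, the factor $e^{-cN}$ decays faster than every power of $1/\tau_N$. Thus (11), (14) and (15) give (4). The stated limits follow, since $\mu>0$.

Put $H_N(z)=e^{-\zeta(z)\cdot p}f_N(z)$. If $\varepsilon'>0$ is small, the directions $\omega_\alpha$ associated with the disc $|z-s_N|\le\varepsilon's_N$ stay in a compact subset of $\mathcal N_p$. By (11) and (15), $H_N=O(\tau_N^{-\mu})$ on this disc. By (4), $|H_N(s_N)|\ge c\tau_N^{-\mu}$. Cauchy's estimate gives

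$$
H_N'(s_N)/H_N(s_N)=O(1/\tau_N).
$$

Since $s'(\tau)$ is bounded and $\partial_\tau\zeta_\tau=\omega+i\eta+O(\tau^{-2})$, this proves (5).

**Theorem 1(b).** The upper bound in (6) follows from (8) and (15). It is uniform over all planes, including exceptional ones.

For the lower bound, note that a non-regular direction is orthogonal to a difference $p-q$ of distinct vertices. Since $\Pi\notin\mathcal E$, only finitely many such directions lie in $\Pi$. The circle therefore splits into finitely many closed arcs $\alpha_1\le\alpha\le\alpha_2$, on the interior of each of which $\omega_\alpha$ lies in a single $\mathcal N_p$.

Fix one such arc. Let $\ell$ be its length and $\alpha_*$ its midpoint. By continuity, $h_K(\omega_\alpha)=p\cdot\omega_\alpha$ on the closed arc.

Put $y_N=\log s_N$, and consider the subharmonic function

$$
\Phi(y,\alpha)=\log\big|e^{-\zeta(z)\cdot p}f(z)\big|-3\log\tau_N,\qquad z=e^{y-i\alpha},
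$$

on the rectangle $[y_N-\frac12,y_N]\times[\alpha_1,\alpha_2]$. For large $N$, the corresponding values $\tau=k\sinh y$ lie in $[\tau_N/2,\tau_N]$. By (8), $\Phi\le0$ on the rectangle for large $N$. By (11),

$$
\Phi(y_N-\tfrac14,\alpha_*)\ge-C\log\tau_N.
$$

Let $M(\alpha)=\max_y\Phi(y,\alpha)\le0$. This is finite because $f\not\equiv0$. For $\alpha\ge\alpha_*$, the maximum principle on $[y_N-\frac12,y_N]\times[\alpha_1,\alpha]$ gives

$$
\Phi(y,\alpha')\le M(\alpha)\sin\big(2\pi(y_N-y)\big)\frac{\sinh(2\pi(\alpha'-\alpha_1))}{\sinh(2\pi\ell)}.
$$

Indeed, the right side is harmonic, vanishes on three sides, and is at least $M(\alpha)$ on the fourth. Evaluating at $(y_N-\frac14,\alpha_*)$ gives $M(\alpha)\ge-C'\log\tau_N$, with $C'$ independent of $\alpha$. The case $\alpha\le\alpha_*$ is symmetric.

Thus for each $\alpha$ there is $\tau\in[\tau_N/2,\tau_N]$ with

$$
|f(s(\tau)e^{-i\alpha})|\ge\tau_N^{-C'}e^{\tau h_K(\omega_\alpha)}.
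$$

By (15), the same bound with a factor $1/2$ holds for $f_N$ when $N$ is large. This proves (6). ∎

**Corollary 3(i).** The upper bound in (6) is uniform in $\Pi$. The unit vectors $\eta\perp\omega$ whose plane meets $\Gamma$ form a nonempty open set. At least one of these planes is therefore outside $\mathcal E$, and (6) for that plane gives the lower bound. ∎

**Corollary 3(ii).** Let $q=f_N^\delta-f_N$. Projections are contractions, so $\|q\|_{L^2(\Gamma)}\le\delta$.

Take a subarc of $\Gamma$ of length $\ell\le\pi$ and put $h=\ell/(2N+1)$. Interpolate $q$ at the angles $t+jh$, $0\le j\le2N$, measured from the start of the subarc, where $0\le t<h$. The denominators in the trigonometric Lagrange formula have modulus at least

$$
j!\,(2N-j)!\,(h/\pi)^{2N}\ge C^{-N}.
$$

So $\max_{|z|=1}|q|$ is at most $C^N$ times the sum of $|q|$ over these nodes. Averaging over $t$ and enlarging $C$ gives $\max_{|z|=1}|q|\le C^N\delta$.

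Apply the maximum principle to $z^{-N}q(z)$ outside the unit disc. In the annulus of Proposition 9 this gives

$$
|q(z)|\le\delta(CN)^N\le e^{-L/3}
$$

for small $\delta$. Since $L/N\to\infty$ and $\tau=O(N)$, estimate (15) remains true for $f_N^\delta$. The proof of Theorem 1 uses only this estimate and the holomorphy of $f_N$, so it applies unchanged. ∎

## 8. Proof of Theorem 2

Choose $\rho<R$ so that $x_*=\kappa_1\rho/R$ lies in $(\kappa,\frac12)$. Then $1+\log x_*>-x_*$.

Let $K$ be a small simplex with one vertex at $q=-\rho\omega$ and all other vertices in $B_\rho$, chosen so that $\omega$ is regular. As the simplex shrinks, $h_K(\omega)\to-\rho$. We may therefore assume

$$
\kappa_1h_K(\omega)/R<1+\log x_*. \tag{16}
$$

Note that $-\omega\in\mathcal N_q$, and that $h_K(\omega')<\rho$ for every unit vector $\omega'\ne-\omega$.

Write $f(z)=\sum_{j\in\mathbb Z}c_jz^j$. For arc length on the full circle, $f_N=\sum_{|j|\le N}c_jz^j$. Put $b=k\rho/2$. For $j>0$, Cauchy's formula gives

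$$
c_j=\Big(-\frac bj\Big)^j\frac1{2\pi}\int_{-\pi}^\pi f\Big(-\frac jbe^{i\phi}\Big)e^{-ij\phi}d\phi.
$$

We have $\zeta(z)\cdot q=-b(z-z^{-1})$. For a small fixed $\phi_0>0$, Proposition 6 at the vertex $q$ therefore gives

$$
f\Big(-\frac jbe^{i\phi}\Big)=j^{-\mu}e^{je^{i\phi}}\big(a(\phi)+o(1)\big)
$$

uniformly for $|\phi|\le\phi_0$. The function $a$ is continuous, and $a(0)\ne0$ because $\Pi\notin\mathcal E$. For $\phi_0\le|\phi|\le\pi$, estimate (8) bounds the integrand by $Ce^{(1-\epsilon)j}$ for some $\epsilon>0$.

In the central part of the integral, substitute $\phi=v/\sqrt j$. Then $e^{j(e^{i\phi}-1-i\phi)}\to e^{-v^2/2}$, and its modulus is at most $e^{-cv^2}$. Dominated convergence yields

$$
|c_j|\sim\frac{|a(0)|}{\sqrt{2\pi}}\,j^{-\mu-1/2}\Big(\frac{eb}j\Big)^j,\qquad\text{and hence}\qquad\Big|\frac{c_{j+1}}{c_j}\Big|\sim\frac bj.
$$

Now $bs_N/N\to x_*<\frac12$. For large $N$, the ratios of consecutive terms of $\sum_{j>N}c_js_N^j$ are thus bounded in modulus by a fixed number less than $\frac12$. The sum is comparable in modulus to its first term, so

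$$
\Big|\sum_{j>N}c_js_N^j\Big|=\exp\big(N(1+\log x_*)+o(N)\big).
$$

Finally,

$$
J_N(\tau_N,\omega)=f(s_N)-\sum_{j>N}c_js_N^j-\sum_{j<-N}c_js_N^j.
$$

The last sum is $O(s_N^{-N})$, because the $c_j$ are bounded. By (8) and (16), $f(s_N)$ is exponentially smaller than the sum over $j>N$. Therefore

$$
\lim_{N\to\infty}\frac{\log|J_N(\tau_N,\omega)|}{\tau_N}=\frac R{\kappa_1}(1+\log x_*)>h_K(\omega).\qquad∎
$$
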